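\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proj}{\textsc{ProjectionDist}_{\C}}

\title{Testing Shape Restrictions with One Capped Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne, Diakonikolas, Gouleakis, and Rubinfeld showed that a class of distributions over $[n]$ can be tested from roughly $\sqrt{nL}$ samples whenever its members split into $L$ intervals that are nearly flat or have little mass. We give a short, self-contained proof. Earlier proofs run a uniformity tester to decide which intervals are flat. We instead add up estimates of the local $\ell_2$ errors of a histogram, capping each at the mass that the histogram gives to its interval, and compare the sum with a threshold. The analysis consists of a symmetry argument, a variance computation, and Markov's inequality. The tester uses $O(\sqrt{nL}/\eps^{5/2})$ samples, which improves the original bound of $O(\sqrt{nL}\log n/\eps^3+L/\eps^2)$.
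\end{abstract}

\section{Introduction}

Statistical procedures often assume that the density behind the data has a certain shape: it is monotone, say, or log-concave, or has few modes. Distribution testing asks how much data is needed to check such an assumption. Given a class $\C$ and independent samples from an arbitrary distribution $D$ over $[n]$, a \emph{tester} must accept if $D\in\C$ and reject if $\ell_1(D,\C)>\eps$, in both cases with probability at least $2/3$.

Canonne, Diakonikolas, Gouleakis, and Rubinfeld~\cite{CDGR} treated many such classes with a single theorem. Its hypothesis, \emph{decomposability}, is that each member of $\C$ is almost constant on each of a few intervals, apart from some intervals of small mass. Such a distribution is easy to approximate by a histogram. The difficulty is to verify that the histogram is close to $D$ when nothing is promised about $D$, since estimating an $\ell_1$ distance takes $\Omega(n/\log n)$ samples in general~\cite{VV}. In this paper we do the verification with one explicit statistic, and obtain a simpler proof of the theorem.

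\paragraph{Related work.}
The proof in~\cite{CDGR} develops the monotonicity tester of Batu, Kumar, and Rubinfeld~\cite{BKR}. It bisects the domain recursively, calls an amplified $\ell_2$ uniformity tester at each node, and controls the sample counts of all intervals simultaneously.

The closest work to ours, and the simplest earlier proof we know of, is by Fischer, Lachish, and Vasudev~\cite{FLV}, who use $\sqrt{nL}/\mathrm{poly}(\eps)$ samples. They replace the recursion by the partition that a sample induces, and we take this partition from them. They prove by a covering argument that it is ``fine,'' and then assess it by running a weakly tolerant uniformity tester on its intervals, with large deviation bounds to control the errors. Roy and Vasudev~\cite{RV} adapt that approach to bounded memory.

Sharper bounds are known for particular classes. Acharya, Daskalakis, and Kamath~\cite{ADK} test monotone, unimodal, log-concave, and monotone hazard rate distributions with the optimal $O(\sqrt n/\eps^2)$ samples when $\eps$ is not too small. Canonne, Diakonikolas, Kane, and Liu~\cite{CDKL} show that $t$-histograms have sample complexity $\tilde\Theta(\sqrt{nt}/\eps+t/\eps^2+\sqrt n/\eps^2)$. Both papers learn a hypothesis and then check it with a $\chi^2$ statistic. To deal with intervals on which the hypothesis is poor, the first discards the largest terms of the statistic (for unimodality), and the second locates and subdivides these intervals over several rounds. Our cap serves the same purpose.

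\subsection{Results and Techniques}

We prove the main theorem of~\cite{CDGR} (Theorem~1.1 there, stated formally as Theorem~3.3) in the following stronger form. The precise statement is Theorem~\ref{thm:detailed}.

\begin{theorem}[Main Theorem]\label{thm:main}
Every $(\eps/80,L)$-decomposable class $\C$ of distributions over $[n]$ can be tested with $O(\sqrt{nL}/\eps^{5/2})$ samples. The tester is efficient whenever the distance from an explicit distribution to $\C$ can be approximated efficiently.
\end{theorem}

The informal version in~\cite{CDGR} adds that the tester is efficient and nearly optimal for many classes. We prove this as well.

\begin{corollary}\label{cor:classes}
Monotone, unimodal, log-concave, concave, convex, and monotone hazard rate distributions can be tested with $\tilde O(\sqrt n/\eps^3)$ samples. For $t$-modal distributions, $t$-piecewise degree-$d$ distributions, and $t$-histograms, the bounds are $\tilde O(\sqrt{tn}/\eps^3)$, $\tilde O(\sqrt{t(d+1)n}/\eps^3)$, and $O(\sqrt{tn}/\eps^{5/2})$ respectively. For monotone, unimodal, concave, and convex distributions the tester runs in polynomial time. For fixed $t$, $d$, and $\eps\le 1/4$, all these bounds are optimal in $n$ up to logarithmic factors.
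\end{corollary}

\paragraph{Techniques.}
Let $H$ be a histogram, and let $I$ range over its intervals. The proof rests on the quantity
\begin{equation}\label{eq:Delta}
  \Delta=\sum_I\min\bigl(H(I),a_I\bigr),
  \qquad\text{where}\quad a_I=\sqrt{|I|}\;\norm{(D-H)|_I}_2 .
\end{equation}
It always bounds $\frac12\norm{D-H}_1$ from above. It is small when $D$ is decomposable and $H$ is the learned histogram, because an interval on which $D$ is irregular contributes no more than its mass. Finally, it can be estimated for \emph{every} $D$: the estimate of $a_I$ is noisier when $a_I$ is large, but the cap damps the noise by at least as much as it grows.

No interval therefore has to be classified correctly, and it is enough to add up expected errors. This removes the uniformity tester, its amplification, the large deviation bounds, and the notion of a fine partition.

The capped quantity~\eqref{eq:Delta} and its analysis are our contribution. The other ingredients are known. Estimating inner products from collisions between two samples goes back to~\cite{BFRSW}; see also the bipartite collision testers of~\cite{DGKR,RV}. Our analysis of the partition is a leave-one-out argument, of a kind standard in learning theory~\cite{HLW}. The extreme sample points of an interval are used for a related purpose in~\cite{DKN}.

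\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algorithm} contains the entire proof of Theorem~\ref{thm:main}. Sections~\ref{sec:structural} and~\ref{sec:lower} are needed only for Corollary~\ref{cor:classes}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Distributions over $[n]$, with $n\ge2$, are viewed as vectors in $\mathbb R^n$. We write $D(I)=\sum_{i\in I}D(i)$, $v|_I$ for the restriction of a vector $v$ to $I$, and $x_+=\max(x,0)$. The distance to a class is $\ell_1(D,\C)=\inf_{P\in\C}\norm{D-P}_1$.

A distribution is \emph{monotone} if it is non-increasing, and \emph{$t$-modal} if it switches between rising and falling at most $t$ times (\emph{unimodal} if $t=1$). It is \emph{log-concave}, \emph{concave}, or \emph{convex} if its support is an interval on which it has that property. It has \emph{monotone hazard rate} (MHR) if $D(i)/D([i,n])$ is non-decreasing, where $0/0=1$. It is \emph{$t$-piecewise degree-$d$} if $[n]$ splits into $t$ intervals on each of which it is a polynomial of degree at most $d$. When $d=0$, it is a \emph{$t$-histogram}.

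\subsection{Tools from previous work}

Apart from the inequalities of Markov and Cauchy--Schwarz, the main proof needs only the variance of a sample mean.

\begin{fact}\label{fact:var}
If $X$ is the empirical distribution of $m$ independent samples from $D$, then $\E X=D$, and every fixed $v\in\mathbb R^n$ satisfies
$\E\ip{v}{X-D}^2\le\frac1m\sum_i v(i)^2D(i)$.
\end{fact}

Indeed, $\ip vX$ is the average of $m$ independent copies of $v(x)$, where $x\sim D$.

\section{The General Algorithm}\label{sec:algorithm}

\paragraph{Intuition.}
We cut the domain at $O(L/\eps)$ sample points and learn a histogram $H$ on the resulting cells. If $D$ is decomposable, it is flat on all cells except some of small total mass, so $\Delta$ is small. Conversely, a small $\Delta$ certifies that $H$ is close to $D$. We therefore estimate $\Delta$, and compare $H$ with $\C$ offline.

\begin{definition}[Decompositions]\label{def:dec}
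A distribution $D$ is \emph{$\gamma$-flat} on an interval $J$ if $\max_J D\le(1+\gamma)\min_J D$. It is \emph{$(\gamma,L)$-decomposable} if $[n]$ can be partitioned into at most $L$ intervals, called \emph{pieces}, so that the pieces on which $D$ is not $\gamma$-flat have total mass at most $\gamma$. A class is $(\gamma,L)$-decomposable if all its members are.
\end{definition}

In~\cite{CDGR}, each non-flat piece must have mass at most $\gamma/L$, and the pieces of a \emph{splittable} class must also be dyadic. Their decomposable and splittable classes thus satisfy Definition~\ref{def:dec} with the same parameters. Since singletons are flat, we may and do assume $L\le n$.

\subsection{The algorithm}

\begin{theorem}\label{thm:detailed}
Let $\eps\in(0,1]$ and $\gamma=\eps/80$.\footnote{This is the value of $\gamma$ in the algorithm and proof of~\cite{CDGR}. Their theorem statement abbreviates $L(\eps/80,n)$ to $L(\eps,n)$.} Let $\C$ be a class of distributions over $[n]$ such that
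\begin{enumerate}
\item $\C$ is $(\gamma,L)$-decomposable;
\item a procedure $\Proj(\eps,H)$, given an explicit distribution $H$, answers \textsf{yes} if $\ell_1(H,\C)\le\eps/10$ and \textsf{no} if $\ell_1(H,\C)\ge9\eps/10$.
\end{enumerate}
Then Algorithm~\ref{alg:test} tests $\C$ with $O(\sqrt{nL}/\eps^{5/2})$ samples. Apart from one call to $\Proj$, on a histogram with $O(L/\eps)$ intervals, its running time is polynomial in the size of the sample.
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{TestCapped}}\label{alg:test}
\begin{algorithmic}[1]
\State Draw $k=\lceil20L/\gamma\rceil$ samples $x_1,\dots,x_k$. Partition $[n]$ into \emph{cells}: the sampled points, as singletons, and the maximal intervals containing no sample. Let $\ell$ be the number of cells.
\State Let $W,X,Y$ be the empirical distributions of three fresh batches of $m=\lceil600\sqrt{n\ell}/\gamma^2\rceil$ samples each. Set $H(i)=W(I)/|I|$ for each cell $I$ and each $i\in I$.
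\State Compute
\[
  Z_I=|I|\sum_{i\in I}\bigl(X(i)-H(i)\bigr)\bigl(Y(i)-H(i)\bigr),
  \qquad
  T=\sum_I\min\Bigl(H(I),\sqrt{(Z_I)_+}\Bigr).
\]
\State Accept if $T\le3\gamma$ and $\Proj(\eps,H)$ answers \textsf{yes}. Otherwise reject.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:detailed}}

Define $a_I$ and $\Delta$ by~\eqref{eq:Delta}, with $I$ ranging over the cells. We prove the three properties of $\Delta$ announced in the introduction.

\begin{lemma}\label{lem:upper}
For every $D$, we have $\norm{D-H}_1\le2\Delta$.
\end{lemma}

\begin{proof}
Since $D$ and $H$ both have mass one, $\norm{D-H}_1=2\sum_i(H(i)-D(i))_+$. The part of this sum over a cell $I$ is at most $H(I)$. By Cauchy--Schwarz, it is also at most $a_I$.
\end{proof}

\begin{lemma}\label{lem:small}
If $D$ is $(\gamma,L)$-decomposable, then $\E(\Delta-2\gamma)_+\le\gamma/5$.
\end{lemma}

\begin{proof}
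Fix a decomposition of $D$. Let $B$ be the total $D$-mass of the cells that are not contained in a single piece, and let $e_I=|H(I)-D(I)|$.

If a cell $I$ lies inside a flat piece, then $|D(i)-D(I)/|I||\le\gamma D(I)/|I|$ for all $i\in I$, so
\[
  a_I\le|I|\max_{i\in I}|D(i)-H(i)|\le\gamma D(I)+e_I .
\]
The other cells have total $D$-mass at most $\gamma+B$, and for them we use $H(I)\le D(I)+e_I$. Summing gives
\[
  \Delta\le2\gamma+B+\sum_Ie_I .
\]

To bound $\E B$, draw one more sample $x_0$. Its cell is contained in its piece unless $x_0$ is strictly smaller, or strictly larger, than all the other samples in that piece. At most $2L$ of the $k+1$ samples $x_0,\dots,x_k$ are extreme in this sense. By symmetry, $\E B\le2L/(k+1)\le\gamma/10$.

Finally, given the cells, Fact~\ref{fact:var} and Cauchy--Schwarz yield
$\E\sum_Ie_I\le\sum_I\sqrt{D(I)/m}\le\sqrt{\ell/m}$. This is at most $\gamma/10$, because $\ell\le\sqrt{n\ell}$.
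\end{proof}

\begin{lemma}\label{lem:estimate}
For every $D$, we have $\E|T-\Delta|\le\gamma/10$.
\end{lemma}

\begin{proof}
Condition on the cells and on $H$. Fix a cell $I$, restrict all vectors to $I$, and write $s=|I|$, $h=H(I)$, $a=a_I$, $Z=Z_I$, and $\delta=D-H$. The noise level of the cell is
\begin{equation}\label{eq:sigma}
  \sigma=\frac{s\norm{D}_2}{m}\le\frac{s(\norm H_2+\norm\delta_2)}{m}=\frac{\sqrt s\,(h+a)}{m}.
\end{equation}

\emph{The variance.} The vectors $U=X-D$ and $V=Y-D$ are independent and centered, and
\[
  Z-a^2=s\bigl(\ip\delta U+\ip\delta V+\ip UV\bigr).
\]
These three terms are centered and uncorrelated. By Fact~\ref{fact:var} and $D(i)\le\norm D_2$, each of $\ip\delta U$ and $\ip\delta V$ has second moment at most $\norm\delta_2^2\norm D_2/m$. Applying the fact first to $V$ and then to $U$ gives
$\E\ip UV^2\le\frac1m\sum_iD(i)\,\E U(i)^2\le\norm D_2^2/m^2$. Hence
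\begin{equation}\label{eq:var}
  \E(Z-a^2)^2\le2\sigma a^2+\sigma^2\le3\sigma\max(a^2,\sigma).
\end{equation}

\emph{The square root.} Let $b=\sqrt{Z_+}$ and $w=\E(b-a)^2$. Since $|Z-a^2|\ge|b-a|(a+b)$, the square $(Z-a^2)^2$ is at least $a^2(b-a)^2$ and at least $(b-a)^4$. Taking expectations, $\E(Z-a^2)^2\ge w\max(a^2,w)$. Comparison with~\eqref{eq:var} forces $w\le3\sigma$, and so $\E|b-a|\le\sqrt{3\sigma}$.

\emph{The cap.} Let $\lambda=1$ if $a\le h$, and $\lambda=h/a$ otherwise. Then
\[
  |\min(h,b)-\min(h,a)|\le\lambda|b-a|.
\]
This is clear if $a\le h$. If $a>h$, the left side is $(h-b)_+\le(h-\lambda b)_+=\lambda(a-b)_+$. Moreover, $\lambda\le1$ and $\lambda a\le h$, so~\eqref{eq:sigma} gives $\lambda^2\sigma\le2h\sqrt s/m$. Therefore
\[
  \E|\min(h,b)-\min(h,a)|\le\lambda\sqrt{3\sigma}\le\sqrt{6h\sqrt s/m}.
\]

We now sum over the cells. Using Cauchy--Schwarz twice, with $\sum_IH(I)=1$ and $\sum_I|I|=n$,
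\[
  \E|T-\Delta|\le\sum_I\sqrt{\frac{6H(I)\sqrt{|I|}}{m}}
  \le\sqrt{\frac6m\sum_I\sqrt{|I|}}
  \le\sqrt{\frac{6\sqrt{n\ell}}{m}}\le\frac\gamma{10}.\qedhere
\]
\end{proof}

\subsection{Sample complexity}

Since $\ell\le2k+1=O(L/\eps)$ and $L\le n$, the algorithm draws $k+3m=O(\sqrt{nL}/\eps^{5/2})$ samples. It can compute $T$ after sorting them, because
$Z_I=|I|\sum_{i\in I}X(i)Y(i)-H(I)\bigl(X(I)+Y(I)\bigr)+H(I)^2$.\footnote{The square roots need not be exact. With an additional error of $\gamma/30$ in $T$, both success probabilities below remain at least $2/3$.}

\subsection{Correctness}

\begin{description}
\item[Soundness.] Let $\ell_1(D,\C)>\eps$. By Lemma~\ref{lem:estimate} and Markov's inequality, $|T-\Delta|\le\gamma$ with probability at least $9/10$. On this event, either $T>3\gamma$ or $\Delta\le4\gamma$. In the second case Lemma~\ref{lem:upper} gives $\norm{D-H}_1\le8\gamma=\eps/10$, so $\ell_1(H,\C)>9\eps/10$. In both cases the algorithm rejects.

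\item[Completeness.] Let $D\in\C$. By Lemmas~\ref{lem:small} and~\ref{lem:estimate} and Markov's inequality, we have $(\Delta-2\gamma)_+ +|T-\Delta|\le\gamma$ with probability at least $7/10$. On this event, both $T$ and $\Delta$ are at most $3\gamma$. Lemma~\ref{lem:upper} then gives $\ell_1(H,\C)\le6\gamma<\eps/10$, and the algorithm accepts.\qed
\end{description}

\section{Structural Theorems}\label{sec:structural}

\subsection{Existence of Structural Decompositions}

Geometric bucketing, as used in~\cite{BFFKRW,CDSS}, handles all the classes of Corollary~\ref{cor:classes} at once.

\begin{theorem}\label{thm:structure}
Suppose $[n]$ splits into $r$ intervals, on each of which $D=fg$ for two monotone $[0,1]$-valued functions $f$ and $g$ (of either direction). Then for every $\gamma\in(0,1]$, $D$ is $(\gamma,L)$-decomposable with $L=O(r\log(n/\gamma)/\gamma)$.
\end{theorem}

\begin{proof}
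Divide $[0,1]$ into the bottom bin $[0,\gamma/n]$ and $O(\log(n/\gamma)/\gamma)$ intervals whose endpoints have ratio at most $\sqrt{1+\gamma}$. Within each of the $r$ intervals, cut wherever $f$ or $g$ changes bin. By monotonicity, each function leaves each bin at most once, which bounds the number of pieces. If $f$ or $g$ is in the bottom bin on a piece, then $D\le\gamma/n$ there, so such pieces have total mass at most $\gamma$. On every other piece, $D$ is $\gamma$-flat.
\end{proof}

With $g=1$, the theorem applies to monotone, unimodal, log-concave, concave, and convex distributions ($r\le4$), to $t$-modal distributions ($r\le t+1$), and to $t$-piecewise degree-$d$ distributions ($r\le t(d+1)$). For MHR distributions, take $r=1$, with $f$ the hazard rate and $g(i)=D([i,n])$. A $t$-histogram is $(\gamma,t)$-decomposable by definition. The sample bounds of Corollary~\ref{cor:classes} now follow from Theorem~\ref{thm:detailed}, since the projection uses no samples and can be done by exhaustive search over a fine net of the class.

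\subsection{Projection Step}

\begin{lemma}
For the classes of monotone, unimodal, concave, and convex distributions, $\ell_1(H,\C)$ can be computed in time polynomial in $n$ and the description length of $H$.
\end{lemma}

\begin{proof}
Fix the turning point and direction (for unimodal distributions) or the support (for concave and convex ones). This writes the closure of $\C$ as a union of $O(n^2)$ polytopes, each given by $O(n)$ linear constraints. The $\ell_1$ distance from $H$ to each polytope is the value of a linear program.
\end{proof}

Projection procedures for the other classes are studied in~\cite[Section~4.2]{CDGR}. They are an input to the main theorem, and we do not revisit them.

\section{Lower Bounds}\label{sec:lower}

Paninski's construction~\cite{Pan} was adapted to individual shape restrictions in~\cite{ADK}. It also applies directly to decomposable classes.

\begin{theorem}\label{thm:lower}
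Let $\eps\le1/4$ and $\gamma=\eps/80$. If $\C$ contains the uniform distribution $\mathcal U$ and is $(\gamma,L)$-decomposable with $L\le n/4$, then testing $\C$ requires $\Omega(\sqrt n/\eps^2)$ samples.
\end{theorem}

\begin{proof}
Let $\eta=4\eps$. For $z\in\{\pm1\}^{\lfloor n/2\rfloor}$, obtain $Q_z$ from $\mathcal U$ by moving mass $\eta z_j/n$ from $2j$ to $2j-1$, for each $j$.

Given $P\in\C$, average it over each piece of its decomposition to get $P'$. The flat pieces contribute at most $\gamma$ to $\norm{P-P'}_1$, and the others at most $2\gamma$. At least $n/4$ of the pairs $\{2j-1,2j\}$ lie inside a piece, and each of these contributes at least $2\eta/n$ to $\norm{Q_z-P'}_1$. Hence $\ell_1(Q_z,\C)\ge\eta/2-3\gamma>\eps$.

A tester with $q$ samples must therefore distinguish $\mathcal U^{\otimes q}$ from $M=\E_zQ_z^{\otimes q}$, where $z$ is uniform. This requires $\norm{M-\mathcal U^{\otimes q}}_1\ge2/3$. On the other hand, Cauchy--Schwarz and Paninski's calculation give, for independent $z$ and $z'$,
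\[
  1+\norm{M-\mathcal U^{\otimes q}}_1^2\le n^q\norm M_2^2
  =\E\Bigl(1+\frac{2\eta^2\ip z{z'}}n\Bigr)^q
  \le\cosh\Bigl(\frac{2q\eta^2}n\Bigr)^{n/2}\le e^{q^2\eta^4/n}.
\]
Thus $q=\Omega(\sqrt n/\eps^2)$.
\end{proof}

Every class in Corollary~\ref{cor:classes} contains $\mathcal U$, and has $L=O(\log n)$ when $t$, $d$, and $\eps$ are fixed. Theorem~\ref{thm:lower} therefore applies for large $n$, which completes the proof of the corollary.

\begin{thebibliography}{BFFKRW01}

\bibitem[ADK15]{ADK}
J.~Acharya, C.~Daskalakis, and G.~Kamath.
Optimal testing for properties of distributions.
In \emph{NIPS}, 2015. arXiv:1507.05952.

\bibitem[BFFKRW01]{BFFKRW}
T.~Batu, E.~Fischer, L.~Fortnow, R.~Kumar, R.~Rubinfeld, and P.~White.
Testing random variables for independence and identity.
In \emph{FOCS}, 2001.

\bibitem[BFRSW13]{BFRSW}
T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White.
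Testing closeness of discrete distributions.
\emph{Journal of the ACM}, 60(1), 2013. arXiv:1009.5397.

\bibitem[BKR04]{BKR}
T.~Batu, R.~Kumar, and R.~Rubinfeld.
Sublinear algorithms for testing monotone and unimodal distributions.
In \emph{STOC}, 2004.

\bibitem[CDGR16]{CDGR}
C.~L. Canonne, I.~Diakonikolas, T.~Gouleakis, and R.~Rubinfeld.
Testing shape restrictions of discrete distributions.
In \emph{STACS}, 2016. Numbering follows arXiv:1507.03558.

\bibitem[CDKL22]{CDKL}
C.~L. Canonne, I.~Diakonikolas, D.~M. Kane, and S.~Liu.
Near-optimal bounds for testing histogram distributions.
In \emph{NeurIPS}, 2022. arXiv:2207.06596.

\bibitem[CDSS13]{CDSS}
S.-O. Chan, I.~Diakonikolas, R.~A. Servedio, and X.~Sun.
Learning mixtures of structured distributions over discrete domains.
In \emph{SODA}, 2013.

\bibitem[DGKR19]{DGKR}
I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, and S.~Rao.
Communication and memory efficient testing of discrete distributions.
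In \emph{COLT}, 2019.

\bibitem[DKN15]{DKN}
I.~Diakonikolas, D.~M. Kane, and V.~Nikishkin.
Optimal algorithms and lower bounds for testing closeness of structured distributions.
In \emph{FOCS}, 2015. arXiv:1508.05538.

\bibitem[FLV17]{FLV}
E.~Fischer, O.~Lachish, and Y.~Vasudev.
Improving and extending the testing of distributions for shape-restricted properties.
In \emph{STACS}, 2017. arXiv:1609.06736.

\bibitem[HLW94]{HLW}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth.
Predicting $\{0,1\}$-functions on randomly drawn points.
\emph{Information and Computation}, 115(2), 1994.

\bibitem[Pan08]{Pan}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
\emph{IEEE Transactions on Information Theory}, 54(10), 2008.

\bibitem[RV23]{RV}
S.~Roy and Y.~Vasudev.
Testing properties of distributions in the streaming model.
arXiv:2309.03245, 2023.

\bibitem[VV11]{VV}
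G.~Valiant and P.~Valiant.
Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs.
In \emph{STOC}, 2011.

\end{thebibliography}

\end{document}
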